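\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Equilibrium in Collective Innovation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game of \citet{curello}, hidden effort generates random jumps in the
quality of a shared technology. His main theorem states that the game has exactly
one symmetric MPE, and describes its monotonicity, stopping threshold and
smoothness. I give a short, self-contained proof of the whole theorem. One static
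comparison shows that the equilibrium operator is a contraction in an
exponentially weighted norm. Applying the same norm to the oscillation of
difference quotients gives continuous differentiability.
\end{abstract}

\section{Introduction}

When a technology is shared, each of its users would like the others to pay for
improving it. \citet{curello} models this conflict as a stochastic game in which
effort produces innovations of random size and becomes more expensive as the
technology advances. His Theorem~1 says that the game has a unique symmetric
Markov perfect equilibrium (MPE). Equilibrium effort falls as the technology
advances, is at most the efficient level, and stops where a lone agent would stop.
Effort and payoffs are continuous, and continuously differentiable away from two
points.

Three features make the theorem delicate. An innovation can lower equilibrium
payoffs, so the value function need not be monotone. Effort responds to payoffs,
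and this can cancel the damping that discounting usually provides. Finally, the
size of innovations need not have a density, so averaging over it does not
automatically produce a smooth function.

In this paper, I prove the theorem (Theorem~\ref{thm}) from one static comparison
and one norm estimate. The comparison says that raising the expected payoff after
the next innovation by one unit raises the current equilibrium payoff by at most
one unit (Lemma~\ref{lem:static}). The estimate says that averaging over an upward
jump strictly shrinks the norm $\sup_x e^x|f(x)|$. Together they make the
equilibrium operator a contraction. A single application of Banach's theorem then
shows that the equilibrium gain over inaction exists, is unique, and is decreasing
and Lipschitz. Effort is given by an explicit formula.

The same estimate yields smoothness. Apart from the two exceptional points, a kink
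in the value function can be no larger than the average kink met after the next
innovation. The next innovation almost surely misses those two points, so the
estimate rules out any other kink.

Section~\ref{sec:model} sets out the game, and Section~\ref{sec:eq} states the
theorem and explains the argument. Section~\ref{sec:concl} comments on its scope.
The appendices contain complete proofs, which use no result of \citet{curello}.

\subsection{Literature review}

The only earlier proof that I know of is in Appendices B and C of
\citet{curello}. It comprises two propositions and seven lemmas, several of which
also cover a game in which innovations can be discarded, and it draws on the
dynamic-programming theory in \citet{pz}. It first solves the planner's problem to
obtain an order interval of candidate payoffs. It then constructs the least and
greatest fixed points of an operator on that interval, proves that they coincide,
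and deduces continuity from one-sided limits. For smoothness, it differentiates
the iterates of the operator, bounds their derivatives by induction, and expands
the derivative of the limit along a random walk.

I keep Curello's operator, up to a change of origin, and need none of these steps.
Two further ideas are his. One is to track the gap between the equilibrium and
myopic payoffs, which is monotone. The other is the inequality with which he
compares his two extremal fixed points, of which Lemma~\ref{lem:static} is a
more general version. The simplification comes from proving that inequality at the
outset, for arbitrary continuation payoffs and for different states, and pairing
it with a weighted norm.

The tools are classical. Exponential weights are due to \citet{bielecki}.
Lemma~\ref{lem:static} is in the spirit of the observation of \citet{minty} that a
monotone relation has a nonexpansive resolvent. My measure of a kink is the length
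of the generalised gradient of \citet{clarke}, and the bound on the kink of an
average is a case of his rule for integrals. Recovering symmetric effort from the
equilibrium payoff is familiar from strategic experimentation \citep{bh,krc,kr}.
Contraction arguments for uniqueness in continuous-time games appear in
\citet{bj}, who study finite-state games with binary actions under restrictions on
the parameters.

\section{Model and welfare benchmark}
\label{sec:model}

In this section, I recall the game of \citet{curello} and define the two
thresholds that appear in the theorem.

Each of $n\ge2$ agents chooses a hidden effort $a^i_t\in[0,1]$ at every time
$t\ge0$. Agent $i$ earns the flow $b(x_t)-c(a^i_t,x_t)$, discounted at a rate
normalised to one, where $x_t\ge0$ is the \emph{stock}. She innovates at rate
$\lambda a^i_t$, with $\lambda>0$. Each innovation adds to the stock an
independent draw $\tilde z\ge0$ from a distribution $F$. This distribution is
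atomless, its mean $\mu$ is finite, and its support is an interval containing $0$.

The functions $b:\R_+\to\R_+$ and $c:[0,1]\times\R_+\to\R_+$ are twice
continuously differentiable. Subscripts on $c$ indicate partial derivatives, and
monotonicity is weak unless called strict. The assumptions on payoffs are:
\begin{itemize}
\item $c(\cdot,x)$ is increasing and convex, with $c(0,x)=0$;
\item $b-c(a,\cdot)$ is increasing and concave for each $a$, and $b$ is unbounded;
\item $c_{12}>0$, $c_{11}$ is increasing in $x$, and $b'(0)>0=c_1(0,0)$;
\item $b'(x)\to0$ or $c_1(0,x)\to\infty$ as $x\to\infty$.
\end{itemize}
Thus $b$ is concave and strictly increasing, and $c_1(a,x)>0$ whenever $x>0$. Both
$b$ and $c$ grow at most linearly in $x$, since $c(a,x)\le c(1,0)+b(x)$.

\smallskip
\noindent\textbf{Histories, strategies and solution concepts.}
A history lists the initial stock, which may be any $x_0\ge0$, and the time, size
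and author of each past innovation. A strategy assigns to each history a path of
effort, to be followed until the next innovation.\footnote{I take strategies to be
Borel measurable, whereas \citet{curello} asks for Lebesgue measurability. The
only role of this convention is to ensure that expectations are defined when $F$
is singular.} It is \emph{Markov} if effort is a function $\alpha$ of the current
stock. Such an $\alpha$ is a \emph{symmetric MPE} if, at every history, it is
optimal among all strategies when the other agents use it. If $v(x)$ is the payoff
from stock $x$ when everyone uses a Markov strategy, I call $w=v-b$ the
\emph{surplus} of that strategy.

\subsection{Social-welfare benchmark}

A Markov strategy is \emph{efficient} if its use by everyone maximises the average
payoff over all strategy profiles, from every stock. The benchmark $\alpha_*$ is
the pointwise smallest efficient Markov strategy. (Its existence is a by-product
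of the proof; see Remark~\ref{rem:benchmark}.) Write
\[
Kf(x)=\E_F[f(x+\tilde z)],\qquad g=Kb-b,\qquad
\psi_k(x)=k\lambda g(x)-c_1(0,x).
\]
As $b'$ is continuous, strictly positive and decreasing, $g$ is continuously
differentiable and satisfies
\begin{equation}\label{eq:g}
0<g\le\mu b'\qquad\text{and}\qquad -b'(0)\le g'\le0 .
\end{equation}
Hence, for $k\ge1$, $\psi_k$ is continuous, strictly decreasing, positive at $0$
and negative for large $x$. Let $x_e$ and $x_*$ be the unique zeros of $\psi_1$
and $\psi_n$, respectively. Since $\psi_1<\psi_n$, we have $0<x_e<x_*$.

\section{Symmetric equilibrium}
\label{sec:eq}

In this section, I state Theorem~1 of \citet{curello} and reduce it to a
fixed-point problem (Lemmas~\ref{lem:dp} and~\ref{lem:static}).

\begin{theorem}[Curello]\label{thm}
The game has exactly one symmetric MPE $\alpha_e$. Let $v_e$ be its payoff and
$y_e=\inf\{x\ge0:\alpha_e(x)<1\}$.
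\begin{enumerate}
\item[(a)] $\alpha_e$ is decreasing, and $\alpha_e\le\alpha_*$.
\item[(b)] $\alpha_e(x)=0$ if and only if $x\ge x_e$, where $x_e\in(0,x_*)$ is the
only solution of $\lambda\{\E_F[b(x+\tilde z)]-b(x)\}=c_1(0,x)$.
\item[(c)] $\alpha_e$ and $v_e$ are continuous on $\R_+$ and continuously
differentiable on $\R_+\setminus\{y_e,x_e\}$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:thm} contains the proof. It uses the norm
$\|f\|=\sup_{x\ge0}e^x|f(x)|$ on Borel functions. Because
$e^x|f(x+z)|\le e^{-z}\|f\|$,
\begin{equation}\label{eq:norm}
\|Kf\|\le\rho\|f\|,\qquad\text{where }\rho=\E_F[e^{-\tilde z}]<1 .
\end{equation}

If continuation payoffs are $b+w$, a unit of anyone's effort is worth
\[
m_w=\lambda(g+Kw-w)
\]
to each agent. At a given stock, the agents therefore face a static contribution
game with linear benefits.

\begin{definition}
A pair $(a,s)\in[0,1]\times\R$ is an \emph{outcome at} $(x,m)\in\R_+\times\R$ if
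$s=nam-c(a,x)$ and $a$ attains
\[
\pi(x,m)=\max_{\hat a\in[0,1]}\{\hat am-c(\hat a,x)\}.
\]
\end{definition}

The function $\pi$ is continuous, nonnegative and increasing in $m$. By convexity,
$a$ attains $\pi(x,m)$ exactly when
\begin{equation}\label{eq:foc}
m\ge c_1(a,x)\ \text{ if }a>0,\qquad\text{and}\qquad
m\le c_1(a,x)\ \text{ if }a<1 .
\end{equation}
Any outcome has $am\ge c(a,x)\ge0$, and hence
\begin{equation}\label{eq:split}
s=\pi(x,m)+(n-1)am\ge0 .
\end{equation}

The first lemma is routine dynamic programming.

\begin{lemma}\label{lem:dp}
Let $\alpha$ be a Markov strategy and $w$ a Borel function.
\begin{enumerate}
\item[(i)] $\alpha$ is a symmetric MPE with surplus $w$ if and only if
$\|w\|<\infty$ and $(\alpha(x),w(x))$ is an outcome at $(x,m_w(x))$ for every $x$.
\item[(ii)] If $\alpha$ is efficient with surplus $w$, then $w(x)=\pi(x,nm_w(x))$
for every $x$, and $\alpha(x)$ attains this maximum.
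\end{enumerate}
\end{lemma}

The current surplus $w(x)$ enters the incentive $m_w(x)$. The second lemma solves
for it, given the gain $\ell=g(x)+Kw(x)$ over inaction that is expected once the
next innovation arrives. Write $r^+=\max\{r,0\}$.

\begin{lemma}\label{lem:static}
For every $x\ge0$ and $\ell\in\R$, there is a unique $s=\Phi(x,\ell)$ such that,
for some $a$, the pair $(a,s)$ is an outcome at $(x,\lambda(\ell-s))$. If
$\delta\ge0$ and $c_1(\cdot,x)\le c_1(\cdot,x')+\delta$, then
\begin{equation}\label{eq:key}
\Phi(x',\ell')-\Phi(x,\ell)\le(\ell'-\ell+\delta/\lambda)^+ .
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. To see why \eqref{eq:key}
holds, fix the stock. A stronger incentive $m$ elicits more effort and makes every
unit of effort more valuable, so the surplus $s$ cannot fall. Thus the two terms
of $\ell=s+m/\lambda$ move in the same direction, and neither can move by more
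than $\ell$ does. The bound is tight. If $c(a,x)=ax$, then
$\Phi(x,\ell)=\ell-x/\lambda$ wherever effort is interior, so discounting provides
no damping there.

By the two lemmas, any equilibrium surplus is a fixed point, of finite norm, of
\[
Tw(x)=\Phi\big(x,\,g(x)+Kw(x)\big).
\]
Taking $\delta=0$ in \eqref{eq:key} shows that $\Phi$ is increasing and
$1$-Lipschitz in $\ell$, and decreasing in $x$. So \eqref{eq:norm} gives, for $w$
and $\hat w$ of finite norm,
\begin{equation}\label{eq:contraction}
\|Tw-T\hat w\|\le\|K(w-\hat w)\|\le\rho\|w-\hat w\| .
\end{equation}
The proof of Theorem~\ref{thm} finds the fixed point of $T$ in a set of decreasing
Lipschitz functions, and then solves \eqref{eq:split} for effort.

\section{Conclusion}
\label{sec:concl}

Theorem~\ref{thm} rests on two facts: surplus and incentives move together at each
stock, and the stock moves only upwards. The proof never uses the convexity of the
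support of $F$, or the concavity of $b-c(a,\cdot)$ for $a>0$. Except for
differentiability, it needs only $F(0)<1$ in place of atomlessness. It also shows
that the iteration used by \citet{curello} to construct the equilibrium, which is
$b+T^k0$ in my notation, converges uniformly with error $O(\rho^k)$, where $\rho$
depends on $F$ alone.

I have not treated his separate results on non-Markov equilibria or on the game
with disposal. In the latter game a discarded innovation leaves the stock where it
was, so \eqref{eq:norm} does not apply directly.

\appendix

\section{Proofs of Lemmas~\ref{lem:dp} and~\ref{lem:static}}
\label{app:lemmas}

I first record Dynkin's formula for this game. Fix any strategy profile and any
history with stock $x$, and measure time from that history. For every bounded
Borel $f$, agent $i$'s payoff equals
\begin{equation}\label{eq:dynkin}
b(x)+f(x)+\E\int_0^\infty e^{-t}
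\Big[m_f(x_t)\sum_{j}a^j_t-c(a^i_t,x_t)-f(x_t)\Big]\dd t .
\end{equation}
Indeed, with $u=b+f$ and innovation times $t_k$,
\[
\int_0^\infty e^{-t}u(x_t)\dd t
=u(x)+\sum_k e^{-t_k}\big[u(x_{t_k})-u(x_{t_k-})\big].
\]
Innovations arrive at rate $\lambda\sum_ja^j_t$ with independent sizes, so the sum
has expectation $\E\int_0^\infty e^{-t}m_f(x_t)\sum_ja^j_t\dd t$. This gives
\eqref{eq:dynkin}. All terms are absolutely integrable because $u$ and $c$ grow at
most linearly and $\E[x_t]\le x+n\lambda\mu t$. For the same reason, the surplus
$w$ of any Markov strategy grows at most linearly, so $m_w$ is well defined.

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
For the `if' part of (i), take $f=w$ and let $i$'s opponents use $\alpha$. By
\eqref{eq:split}, the integrand in \eqref{eq:dynkin} is at most zero, and it is
zero if $i$ also uses $\alpha$. So $\alpha$ is a best response and has surplus
$w$.

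For the other claims, let $w$ be the surplus of $\alpha$ and start from stock $x$.
Suppose that agent $i$'s effort is $a$ and total effort is $\bar a$ until the next
innovation, after which everyone uses $\alpha$. The waiting time is exponential
with rate $\lambda\bar a$, so her payoff net of $b(x)$ is
\[
\frac{\lambda\bar a\,[g(x)+Kw(x)]-c(a,x)}{1+\lambda\bar a}
=w(x)+\frac{\bar a\,m_w(x)-c(a,x)-w(x)}{1+\lambda\bar a}.
\]
The last numerator is zero when $a=\alpha(x)$ and $\bar a=n\alpha(x)$. If $\alpha$
is efficient, it is at most zero whenever $\bar a=na$, which proves (ii). If
$\alpha$ is a symmetric MPE, it is at most zero whenever
$\bar a=a+(n-1)\alpha(x)$, so $(\alpha(x),w(x))$ is an outcome at $(x,m_w(x))$.
In that case, \eqref{eq:split} and \eqref{eq:dynkin} with $f=0$ give
\[
0\le w(x)\le\E\int_0^\infty e^{-t}\alpha(x_t)\psi_n(x_t)\dd t\le\psi_n(x)^+,
\]
since $c(a,y)\ge ac_1(0,y)$ and $\psi_n$ is decreasing. The right-hand side is
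bounded and vanishes beyond $x_*$, so $\|w\|<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Given $a$, the equations $s=nam-c(a,x)$ and $m=\lambda(\ell-s)$ have a unique
solution, in which
\[
m=m(a)=\frac{\lambda[\ell+c(a,x)]}{1+n\lambda a}.
\]
The continuous function $m(a)-c_1(a,x)$ is nonpositive at $0$, or nonnegative at
$1$, or zero at some point in between. In each case \eqref{eq:foc} holds at that
point, which proves existence.

Now let $(a,s)$ and $(a',s')$ be outcomes at $(x,m)$ and $(x',m')$, where
$m=\lambda(\ell-s)$ and $m'=\lambda(\ell'-s')$, and let $\delta$ be as in the
statement. If $m'+\delta\ge m$, then $s'-s\le\ell'-\ell+\delta/\lambda$. Suppose
instead that $m'+\delta<m$. Then $a'\le a$, for otherwise \eqref{eq:foc} would
give
\[
m\le c_1(a,x)\le c_1(a',x)\le c_1(a',x')+\delta\le m'+\delta .
\]
Integrating the hypothesis on $c_1$ gives $c(a',x)\le c(a',x')+\delta a'$, so
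\[
s'=na'm'-c(a',x')\le na'm-c(a',x)\le\pi(x,m)+(n-1)a'm\le s,
\]
where the last step uses \eqref{eq:split}, $0\le a'\le a$ and $am\ge0$. In both
cases $s'-s\le(\ell'-\ell+\delta/\lambda)^+$. Taking $(x',\ell')=(x,\ell)$ and
$\delta=0$ shows that $s$ is unique, and \eqref{eq:key} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm}}
\label{app:thm}

I construct the surplus, recover effort from it, and then verify the remaining
properties.

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: the surplus.}
Let $C$ be the maximum of $c_{12}$ on $[0,1]\times[0,x_e]$, and define $L$ by
$(1-\rho)Le^{-x_e}=b'(0)+C/\lambda$. Let $W$ be the set of functions $w$ that
vanish on $[x_e,\infty)$ and satisfy
\[
0\le w(x)-w(x+\epsilon)\le Le^{-x}\epsilon\qquad\text{for all }x,\epsilon\ge0 .
\]
This set contains $0$ and is complete under $\|\cdot\|$.

To see that $T$ maps $W$ into itself, fix $w\in W$ and put $\ell=g+Kw$. Since
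$\ell$ is decreasing, so is $Tw$. If $x\ge x_e$, then
$\lambda\ell(x)=\lambda g(x)\le c_1(0,x)$, so $(0,0)$ is an outcome at
$(x,\lambda\ell(x))$ and $Tw(x)=0$. It is therefore enough to check the upper
bound when $x+\epsilon\le x_e$. There, \eqref{eq:key} with $\delta=C\epsilon$ and
\eqref{eq:g} give
\begin{align*}
Tw(x)-Tw(x+\epsilon)&\le\ell(x)-\ell(x+\epsilon)+C\epsilon/\lambda\\
&\le\big[b'(0)+\rho Le^{-x}+C/\lambda\big]\epsilon\le Le^{-x}\epsilon .
\end{align*}
By \eqref{eq:contraction} and Banach's theorem, $T$ has a fixed point in $W$, and
no other fixed point of finite norm. From now on $w$ denotes this fixed point, and
$m=m_w$. Note that $w$ is nonnegative, decreasing and Lipschitz, and that $m$ is
continuous.

\medskip\noindent
\emph{Step 2: existence, uniqueness, continuity and part (b).}
Since $Tw=w$, for each $x$ there is an $\alpha_e(x)$ such that
$(\alpha_e(x),w(x))$ is an outcome at $(x,m(x))$. If $w(x)>0$, then $m(x)>0$ by
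the definition of an outcome. If $w(x)=0$, then $m(x)\ge\lambda g(x)>0$. So we may
solve \eqref{eq:split} for effort:
\begin{equation}\label{eq:effort}
\alpha_e(x)=\frac{w(x)-\pi(x,m(x))}{(n-1)\,m(x)} .
\end{equation}
Thus $\alpha_e$ is uniquely determined and continuous. By Lemma~\ref{lem:dp}(i),
it is a symmetric MPE with payoff $v_e=b+w$. By the same lemma and Step~1, every
symmetric MPE has surplus $w$, and so is given by \eqref{eq:effort}.

For $x\ge x_e$, Step~1 showed that $(0,0)$ is an outcome at $(x,m(x))$, so
$\alpha_e(x)=0$. Conversely, if $\alpha_e(x)=0$, then $w(x)=0$ and
$\lambda g(x)\le m(x)\le c_1(0,x)$, so $x\ge x_e$.

\medskip\noindent
\emph{Step 3: part (a).}
The function
\[
H(a,x)=nac_1(a,x)-c(a,x)=(n-1)ac_1(a,x)+\int_0^a t\,c_{11}(t,x)\dd t
\]
is increasing in $a$, and strictly increasing in $x$ when $a>0$. If $x<x'$ and
$\alpha_e(x)<\alpha_e(x')$, then \eqref{eq:foc} gives
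\[
w(x)\le H(\alpha_e(x),x)<H(\alpha_e(x'),x')\le w(x'),
\]
although $w$ is decreasing. Hence $\alpha_e$ is decreasing.

Let $\beta$ be any efficient Markov strategy, with surplus $w_*$, and suppose that
$\beta(x)<\alpha_e(x)$ for some $x$. By Lemma~\ref{lem:dp}(ii) and \eqref{eq:foc},
\[
nm_{w_*}(x)\le c_1(\beta(x),x)\le c_1(\alpha_e(x),x)\le m(x).
\]
Then $w_*(x)=\pi(x,nm_{w_*}(x))\le\pi(x,m(x))<w(x)$, where the last step uses
\eqref{eq:split} and $\alpha_e(x)m(x)>0$. This contradicts efficiency, so
$\alpha_e\le\beta$.

\medskip\noindent
\emph{Step 4: differentiability.}
By Steps 2 and 3, effort is $1$ on $[0,y_e)$ and interior on $(y_e,x_e)$. I claim
that, on each of these two intervals, $m(x)=M(w(x),x)$ for a $C^1$ function $M$
that is increasing in its first argument. On the first interval, take
$M(s,x)=[s+c(1,x)]/n$. On the second, \eqref{eq:foc} gives
$m(x)=c_1(\alpha_e(x),x)$ and $w(x)=H(\alpha_e(x),x)$. On $(0,1)\times(0,\infty)$,
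the function $H$ is $C^1$ with $H_1=(n-1)c_1+nac_{11}>0$. By the inverse function
theorem, the equation $s=H(a,x)$ is solved there by $a=A(s,x)$, where $A$ is $C^1$
on an open domain and $A_1>0$. So $\alpha_e(x)=A(w(x),x)$, and we may take
$M(s,x)=c_1(A(s,x),x)$.

By the definition of $m$, on each of the two intervals,
\begin{equation}\label{eq:G}
Kw(x)=G(w(x),x),\qquad\text{where }G(s,x)=s+M(s,x)/\lambda-g(x).
\end{equation}
The function $G$ is $C^1$ and satisfies $G_1\ge1$.

For a Lipschitz $f$, write $Df(y,y')=[f(y')-f(y)]/(y'-y)$, and measure the kink of
$f$ at $x$ by
\[
\omega_f(x)=\limsup_{y,y'\to x}Df(y,y')-\liminf_{y,y'\to x}Df(y,y'),
\]
with limits over distinct $y,y'\ge0$. The function $\omega_f$ is nonnegative,
bounded and upper semicontinuous, hence Borel. Fix $x$ in either interval. Since
$Dw$ is bounded, \eqref{eq:G} and the mean value theorem give, as $y,y'\to x$,
\[
D(Kw)(y,y')=G_1(w(x),x)\,Dw(y,y')+G_2(w(x),x)+o(1).
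\]
Also $D(Kw)(y,y')=\E_F[Dw(y+\tilde z,y'+\tilde z)]$. Hence
\begin{equation}\label{eq:kink}
\omega_w(x)\le G_1(w(x),x)\,\omega_w(x)=\omega_{Kw}(x)\le K\omega_w(x),
\end{equation}
where the last step is Fatou's lemma, applied to the upper and to the lower limit.

Let $u$ equal $\omega_w$ off $\{y_e,x_e\}$ and zero at these two points. It is
bounded and vanishes on $[x_e,\infty)$, so $\|u\|<\infty$. As $F$ is atomless,
$Ku=K\omega_w$, so \eqref{eq:kink} gives $0\le u\le Ku$ everywhere. By
\eqref{eq:norm}, $\|u\|\le\rho\|u\|$, and therefore $u=0$.

Thus, at every $x\notin\{y_e,x_e\}$, the quotient $Dw(y,y')$ has a limit as
$y,y'\to x$. Setting $y=x$ shows that $w'(x)$ exists and equals this limit.
Letting $y'\to y$ first shows that $w'(y)\to w'(x)$ as $y\to x$. So $v_e=b+w$ is
$C^1$ off $\{y_e,x_e\}$. So is $\alpha_e$, which equals $1$ on $[0,y_e)$,
$A(w(x),x)$ on $(y_e,x_e)$, and $0$ on $(x_e,\infty)$.
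\end{proof}

\begin{remark}\label{rem:benchmark}
Step~3 compares $\alpha_e$ with every efficient Markov strategy. To confirm that a
smallest one exists, note that Lemma~\ref{lem:static} and Step~1 do not use
$n\ge2$. Applied with $(1,n\lambda)$ in place of $(n,\lambda)$, they give a
bounded continuous $w_*$ with $w_*(x)=\pi(x,nm_{w_*}(x))$. Let $\alpha_*(x)$ be
the least effort attaining this maximum; $\alpha_*$ is lower semicontinuous, hence
Borel. Average \eqref{eq:dynkin} over agents, with $f=w_*$. The resulting
integrand is at most zero under every profile, and is zero when everyone uses
$\alpha_*$. So $\alpha_*$ is efficient with surplus $w_*$, and by
Lemma~\ref{lem:dp}(ii) it is the smallest efficient Markov strategy.
\end{remark}

\end{document}
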